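# Disk-like $n$-categories are weak $n$-categories with adjoints

Claude

*Autonomous unpublished manuscript*

*Abstract.* We prove that every disk-like $n$-category in the sense of Morrison and Walker has an underlying weak $n$-category with adjoints. This extends to all $n$ a translation that had been carried out for $n\le 2$. The result is an $(\infty,n)$-category in the standard sense, whose $n$-morphisms are exactly the $n$-dimensional fields, whose composition is gluing, and whose adjoints are reflections. Its cells also form a weak $n$-category in the sense of Batanin and Leinster, and the fundamental disk-like $n$-category of a space is sent to the $n$-type of that space. The proof starts from Chanavat and Hadzihasanovic's recipe for obtaining globular composites from the gluing of balls and cylindrical units, and makes that recipe coherent in every dimension.

## Introduction

Higher categories enter topological field theory in two forms. In the traditional one, a morphism has a source and a target, morphisms compose in several directions, and the laws of composition hold up to an elaborate system of coherences. Duality is a further property: the existence of adjoints.

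In the other form, due to Morrison and Walker [MW12], a $k$-morphism is a *field* on an arbitrary $k$-dimensional ball. Fields are glued when their balls are, gluing is strictly associative, and homeomorphisms act. There are no sources, targets, associators or adjoints. These *disk-like $n$-categories* are the input of skein theory and of the blob complex, and their axioms are easy to check in examples. The general theory of higher categories, on the other hand, is written for the first form. To apply it to a disk-like $n$-category, one has to turn the latter into a weak $n$-category.

### *The comparison problem*

Morrison and Walker proposed their definition as a model of $n$-categories with duals. They extracted the traditional structure for $n=1$ and $n=2$, by checking its axioms one at a time [MW12, Appendix C]. The extraction is called *skeletonizing* in recent work of Wesley [Wes26].

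The closest result in dimension 3 is that of Carqueville, Meusburger and Schaumann [CMS20], who obtain a Gray category with duals [BMS24] from a 3-dimensional defect field theory. For general $n$, the structure that one expects has been described in terms of higher dagger categories [FHJ+24], and Müller derives it for defects in fully extended theories by assuming a stratified cobordism hypothesis [Mül25]. We know of no earlier construction of a weak $n$-category from a disk-like one for general $n$, with or without adjoints.

There are three difficulties.

1. Two morphisms that meet along a boundary of codimension at least 2 do not form a ball, so they cannot be glued.
2. Below the top dimension, fields form discrete sets on which homeomorphisms act non-trivially. There is no space of fields to supply coherences, as there is for cobordisms.
3. The axiom that makes identity fields behave as units concerns only the top dimension, and only collars that are pinched along their entire boundary.

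### *Background and main ideas of the proof*

In their semi-strictification theorem, Chanavat and Hadzihasanovic [CH25] treat composition as dual to the subdivision of a ball, and units as dual to the collapse of a cylinder. A distributive law relates the two. They recover a globular composite by padding a diagram with units until it becomes a ball, and then composing that ball. They do not pursue the higher coherence of these derived operations, and they do not consider duals or disk-like categories.

Gluing and product fields obey the same distributive law, so padding overcomes the first difficulty. To overcome the second, we add two steps.

* We pass to the colimit over all amounts of padding. The fields between two objects then form a structure of the same kind, one dimension lower.
* We let the subdivision that defines a composite vary along the remaining directions. Such families of subdivisions form a *contractible* structure, again of the same kind, and they act strictly.

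Every coherence that we need is then the image of a cell in a contractible structure. The third difficulty is overcome by cutting an unpinched collar into pinched ones.

The resulting induction follows the pattern of Trimble's definition of weak $n$-category [Lei02], with fields in place of paths. We pass to $(\infty,n)$-categories with May's two-sided bar construction [May72]. Making collars invisible by stabilisation is a familiar device for cobordism categories, as in [GRW10]. The cups and caps that exhibit adjoints are the usual ones, used for $n=2$ in [MW12].

### *Structure of the article*

Part 1 recalls the axioms and isolates what the induction uses, under the name of *box system*. Part 2 constructs globular composition and obtains a Batanin–Leinster $n$-category. Part 3 constructs the $(\infty,n)$-category, identifies its $n$-morphisms, and computes it for spaces. Part 4 constructs adjoints and concludes with the following statement (Theorem 4.6).

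**Theorem.** *Let $\mathcal C$ be a disk-like $n$-category. There is an $(\infty,n)$-category $U\mathcal C$, functorial in maps that strictly preserve the structure, with the following properties.*

1. *Its $k$-morphisms are represented by fields on $k$-dimensional boxes with product sides, and they are composed by padding and gluing.*
2. *Its space of $n$-morphisms with a given boundary is the set of $n$-dimensional fields with that boundary.*
3. *For $0<k<n$, every $k$-morphism has a left and a right adjoint, both given by reflection.*
4. *If $\mathcal C=\pi_{\le n}(T)$ for a space $T$, then $U\mathcal C$ is the $n$-type of $T$.*

*Moreover, the same cells form an algebra for a contractible globular operad.*

### *Open questions and directions*

We settle the passage from disk-like to traditional $n$-categories. We do not prove that it is an equivalence onto a suitable theory of pivotal $n$-categories; that converse is closely related to the tangle hypothesis. Nor do we construct a coherent dagger structure on $U\mathcal C$ in the sense of [FHJ+24]. We treat ordinary disk-like categories on unoriented piecewise-linear balls. We expect the method to extend to their $A_\infty$ variant and to smooth defect field theories, but we do not claim this here.

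## 1. Piecewise-linear background

### 1.1. Recollections on disk-like $n$-categories

All balls and homeomorphisms are piecewise-linear (PL). We use three standard facts [RS72].

* **(P1)** A homeomorphism between the boundaries of two balls extends to the balls, by coning.
* **(P2)** Any two pairs $(Z,Z_0)$, consisting of a $k$-ball and a $(k-1)$-ball in its boundary, are homeomorphic.
* **(P3)** If $g<g'$ are PL functions on a compact polyhedron $X$, then the region between their graphs is homeomorphic to $[0,1]\times X$ over $X$.

For (P3), triangulate $X$ so that both functions are linear on simplices, order the vertices, and use the staircase triangulation on both sides.

**1.1 (Box).** A *$k$-box* is a product $B=J_1\times\dots\times J_k$ of compact intervals of positive length. The $0$-box is a point $*$. We regard a face of a box as a box by dropping its constant coordinates. A *grid* on $B$ is a cell decomposition obtained by subdividing each $J_i$.

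A *lens* over $B$ is a polytope $L=\{(\xi,t)\mid 0\le t\le g(\xi)\}$, where $g$ is a concave PL function on $B$ that is positive in the interior and zero on $\partial B$. It projects onto $B$, and it contains $B$ as the facet $t=0$.

**1.2 (Disk-like $n$-category).** A disk-like $n$-category $\mathcal C$ [MW12, Section 6.1] assigns a set $\mathcal C(X)$ of *fields* to each ball $X$ of dimension at most $n$, functorially in homeomorphisms. A field $a$ has a boundary $\partial a$. This is represented by a decomposition of $\partial X$ into balls compatibly labelled by fields, and it is unchanged when labels are glued. If $\partial a$ splits along the boundary of a top-dimensional ball $Y\subseteq\partial X$, then $a$ has a restriction $a|_Y$. We write $\mathcal C(X;c)$ for the set of fields with boundary $c$. The axioms that we use are the following.

* **(D1) Gluing.** Suppose that a ball $X$ is the union of two balls $X_1,X_2$ meeting in a ball $Y$ of codimension 1. Fields $a_i$ on $X_i$ with the same restriction to $Y$ glue to a field $a_1\bullet a_2$ on $X$. Gluing is natural in homeomorphisms and compatible with restriction to the boundary.
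* **(D2) Associativity.** Given a splitting of a ball into compatibly labelled balls, all sequences of gluings whose intermediate pieces are balls give the same field.
* **(D3) Products.** Fields pull back along *pinched products*, that is, maps of balls $\pi\colon E\to X$ locally modelled on iterated degeneracies of simplices. Pullback is natural in homeomorphisms, and compatible with composition and restriction. It is also compatible with gluing: if $E$ splits into pinched products $\pi_i\colon E_i\to X_i$, then $\pi^*a=\pi_1^*a_1\bullet\pi_2^*a_2$. We use this when $X_1=X_2=X$ and $a_1=a_2=a$, and when $a=a_1\bullet a_2$.
* **(D4) Isotopy invariance.** A homeomorphism of an $n$-ball that is the identity on the boundary acts trivially. (By the Alexander trick, it is isotopic to the identity relative to the boundary.)
* **(D5) Collar invariance.** Attach a lens $L$ to an $n$-ball $X$ along a ball $Y\subseteq\partial X$ identified with the base of $L$. Gluing the pullback of $a|_Y$ to a field $a$ has the same effect as applying a collaring homeomorphism $X\to X\cup L$.

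The pinched products that we need are projections $X\times Z\to X$, for a ball $Z$, and maps $Q\times L\to Q\times Y$, for a box $Q$ and a lens $L$ over $Y$. We write $a\times Z$ for the pullback along the first kind.

*Comment 1.3.* Morrison and Walker also require that gluing be injective below dimension $n$, and that fields have enough splittings. We do not use these axioms beyond their part in making restrictions well defined.

### 1.2. Box systems

**1.4 (Box map).** A *reparametrisation* is a homeomorphism between $k$-boxes that sends each face to the corresponding face. A *box map* is a composite of reparametrisations, coordinate projections and face inclusions. Every box map is a reparametrisation, followed by a projection onto some of the coordinates, followed by a face inclusion.

Let $\mathcal D$ be a presheaf on boxes and box maps. For a grid $K$, we write $\mathcal D(K)$ for the set of families $(a_\sigma\in\mathcal D(\sigma))_{\sigma\in K}$ compatible with face inclusions. We define $\mathcal D(\partial B)$ in the same way, using the proper faces of $B$. For a reparametrisation $h$, we write $h_*=(h^{-1})^*$.

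**1.5 (Box system).** A *box system of height $n$* is a presheaf $\mathcal D$ on boxes of dimension at most $n$, with a *merge* function $\mu_K\colon\mathcal D(K)\to\mathcal D(B)$ for each grid $K$ on each such box $B$, subject to the following axioms.

* **(B1)** Merging along the trivial grid is the identity. If $K'$ refines $K$, then $\mu_{K'}$ is obtained by merging within each cell of $K$ and then applying $\mu_K$.
* **(B2)** Let $\chi\colon B'\to B$ be a face inclusion, a coordinate projection or a reparametrisation. Suppose that it sends each cell of a grid $K'$ onto a cell of a grid $K$ by a box map. Then $\chi^*\mu_K=\mu_{K'}\chi^*$.
* **(B3)** Two reparametrisations of an $n$-box that agree on its boundary act in the same way.

We let $\mathrm{Box}_n$ denote the category of box systems of height $n$ and natural transformations that commute with merges. It has finite products, computed pointwise, and $\mathrm{Box}_0$ is the category of sets.

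We write $a_1\bullet\dots\bullet a_r$ for a merge in a single direction. An element $x\in\mathcal D(*)$ pulls back to a *constant* element $x_B$ on each box, often written simply $x$. Constant elements are preserved by box maps and, by (B2), by merges.

*Comment 1.6.* Axioms (B1) and (B2) are the counterparts of the associativity of round composition, and of its distributive law with units, in [CH25].

**Proposition 1.7.** *A disk-like $n$-category $\mathcal C$ determines a box system $\mathcal C^\square$ of height $n$.*

*Proof.* An element of $\mathcal C^\square(B)$ is a family of fields $a_F\in\mathcal C(F)$, one for each face $F$ of $B$ including $B$ itself, such that $\partial a_F$ is represented by the fields on the proper faces of $F$. A box map $\chi$ sends each face $F'$ onto a face $F$, by a homeomorphism or a product projection. We put $(\chi^*a)_{F'}=(\chi|_{F'})^*a_F$. This defines a presheaf by (D3).

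Given a compatible family on a grid, glue the fields on the cells that fill each face of $B$, one direction at a time. All intermediate pieces are boxes, and by (D1) the glued fields form an element of $\mathcal C^\square(B)$.

Axiom (B1) follows from (D2). Axiom (B2) holds for face inclusions by construction, for reparametrisations by the naturality in (D1), and for projections by (D3). Axiom (B3) follows from (D4). ∎

**1.8 (Contractible box system).** A box system of height $n$ is *contractible* if $\mathcal D(B)\to\mathcal D(\partial B)$ is surjective for $\dim B<n$ and bijective for $\dim B=n$. Here $\mathcal D(\partial *)$ is a singleton.

**Lemma 1.9.** *Let $\mathcal P$ be a presheaf on all boxes and all PL maps. Suppose that $\mathcal P(B)\to\mathcal P(K)$ is bijective for each grid, and that $\mathcal P(B)\to\mathcal P(\partial B)$ is always surjective. Restrict $\mathcal P$ to boxes of dimension at most $m$, and identify two elements on an $m$-box when they have the same boundary. The result is a contractible box system of height $m$.*

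*Proof.* Define $\mu_K$ as the inverse of restriction. Then (B1) and (B2) hold, since they can be checked on cells. A box map into an $m$-box, from a box of dimension at most $m$, either is a reparametrisation or factors through a proper face. Also, the boundary of a merge depends only on the boundaries of the pieces. Hence the structure descends to the quotient, where (B3) and contractibility are immediate. ∎

## 2. Globular composition

Throughout this part, $\mathcal D$ is a box system of height $n\ge1$.

### 2.1. Padding

**2.1 (Hom-system).** Let $x,y\in\mathcal D(*)$, let $J\subset(0,1)$ be a compact interval, and let $X$ be a box of dimension at most $n-1$. We let $\mathcal D^J_{x,y}(X)$ be the set of elements of $\mathcal D(J\times X)$ whose two facets normal to $J$ are $x_X$ and $y_X$.

For $J\subseteq J'$, *padding* is the map $\mathcal D^J_{x,y}(X)\to\mathcal D^{J'}_{x,y}(X)$ given by $a\mapsto x\bullet a\bullet y$, where factors of zero length are omitted. By (B1), padding is functorial in $J$. The *hom-system* is the filtered colimit
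$$\mathcal D_{x,y}(X)=\operatorname*{colim}_J\ \mathcal D^J_{x,y}(X).$$

**Lemma 2.2.** *$\mathcal D_{x,y}$ is a box system of height $n-1$. It is contractible if $\mathcal D$ is, and its formation commutes with finite products.*

*Proof.* A box map $\chi$ acts through $J\times\chi$, and a grid $K$ through $J\times K$. Both preserve the condition on facets. Padding commutes with box maps by (B2). It commutes with merges by (B1), since both composites are the merge along a product grid. Filtered colimits commute with finite limits, so a compatible family is represented on a single $J$. This gives (B1), (B2) and the statement on products.

For (B3), let $\dim X=n-1$, let $g$ be a homeomorphism of $X$ that is the identity on $\partial X$, and let $a\in\mathcal D^J_{x,y}(X)$. Choose $J'$ containing $J$ in its interior. Extend $J\times g$ to a reparametrisation $\tilde g$ of $J'\times X$ as follows: on each of the two added boxes, cone off the boundary homeomorphism that is $g$ on the inner facet and the identity elsewhere. Then $\tilde g$ is the identity on the boundary. By (B3) and (B2) for $\mathcal D$,
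$$x\bullet a\bullet y=\tilde g^*(x\bullet a\bullet y)=x\bullet(J\times g)^*a\bullet y .$$
So $g$ acts trivially on the colimit, which implies (B3).

Finally, suppose that $\mathcal D$ is contractible. An element of $\mathcal D_{x,y}(\partial X)$ is represented on some $J$. Together with $x_X$ and $y_X$ it gives an element of $\mathcal D(\partial(J\times X))$, which has a filler. If $\dim X=n-1$, then two fillers have representatives with the same boundary on some larger interval, so they are equal. ∎

**2.3 (Cell).** A *$0$-cell* of a box system is an element of its value on $*$. A *$(k+1)$-cell* from $x$ to $y$ in dimension $0$ is a $k$-cell of the hom-system of $x$ and $y$.

We spell out the iteration. A $j$-fold hom-system of $\mathcal D$ is determined by parallel pairs of $i$-cells $x_i^\pm$, for $0\le i<j$. Its elements on $X$ are represented by elements of $\mathcal D(Q\times X)$, where $Q=J_1\times\dots\times J_j$ is a sufficiently large box in $(0,1)^j$. The two facets normal to $J_{i+1}$ are required to be the pullbacks of the representatives of $x_i^\pm$ on $J_1\times\dots\times J_i$. Enlarging $J_{i+1}$ glues on further pullbacks of $x_i^\pm$, and we take the colimit over $Q$.

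### 2.2. Families of subdivisions

**2.4 (Little intervals).** For $k\ge0$ and a box $X$, let $\mathcal E(k)(X)$ be the set of tuples $(\varphi_1,\dots,\varphi_k)$ of PL maps $[0,1]\times X\to[0,1]$ that are strictly increasing in the first variable and satisfy $\varphi_i(1,\xi)\le\varphi_{i+1}(0,\xi)$ for all $\xi$. Substitution in the first variable makes these presheaves into a planar operad.

**Lemma 2.5.** *Each $\mathcal E(k)$ satisfies the hypotheses of Lemma 1.9.*

*Proof.* Gluing along grids is clear, and $\mathcal E(k)(*)$ contains some element $\psi$. Let $\varphi$ be a family over $\partial X$. Choose a PL retraction $r$ of a closed collar $N$ onto $\partial X$, and a PL function $s\colon X\to[0,1]$ that is $1$ on $\partial X$ and $0$ on the closure of $X\setminus N$. Define
$$\tilde\varphi_i(t,\xi)=\max\bigl\{\psi_i(t)-s(\xi),\ \min\{\varphi_i(t,r\xi),\ \psi_i(t)+s(\xi)\}\bigr\}$$
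on $N$, and $\tilde\varphi_i=\psi_i$ elsewhere.

This function is PL and strictly increasing in $t$. It lies between $\varphi_i$ and $\psi_i$, and it equals $\varphi_i$ over $\partial X$. The formula is monotone in the values of $\varphi_i$ and $\psi_i$, so it preserves the inequalities between consecutive indices. ∎

We use the same letter $\mathcal E$ for the resulting operad of contractible box systems of any given height.

**2.6 ($P$-category).** Let $P$ be a planar operad in a category $\mathcal A$ with finite products. A *$P$-category* $C$ consists of a set of objects, objects $C(x,y)$ of $\mathcal A$, and morphisms
$$P(k)\times C(x_0,x_1)\times\dots\times C(x_{k-1},x_k)\to C(x_0,x_k),\qquad k\ge0,$$
compatible with the composition and the identity of $P$.

**2.7 (Layout).** Let $\varphi\in\mathcal E(k)(X)$, and let $J\subset(0,1)$ be a compact interval. The $k$ slabs $\{(\varphi_i(t,\xi),\xi)\mid t\in J,\ \xi\in X\}$ are pairwise disjoint. Choose $J'\subset(0,1)$ such that they lie in $\operatorname{int}(J')\times X$.

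Let $\tilde J$ be an interval subdivided into $2k+1$ parts, which are alternately *gaps* and translates of $J$. A *layout* for $\varphi$ is a reparametrisation $h\colon\tilde J\times X\to J'\times X$ over $X$ that is given by $\varphi_i$ on the $i$-th translate of $J$. Layouts exist by (P3). For $a_i\in\mathcal D^J_{x_{i-1},x_i}(X)$, we define
$$\varphi(a_1,\dots,a_k)=h_*(x_0\bullet a_1\bullet x_1\bullet\dots\bullet a_k\bullet x_k),\tag{1}$$
with the $a_i$ translated into position and the constants placed on the gaps.

**Proposition 2.8.** *Formula (1) makes the $0$-cells and hom-systems of $\mathcal D$ into an $\mathcal E$-category in $\mathrm{Box}_{n-1}$. This defines a functor $H$ from $\mathrm{Box}_n$ to $\mathcal E$-categories, which preserves finite products.*

*Proof.* Write $w$ for the merge in parentheses in (1).

*Independence of choices.* Two layouts with the same target differ by a reparametrisation that respects the subdivisions and is a translation on each copy of $J$. Constants are invariant, so (B2) shows that the two results agree. If $J'$ is enlarged, extend the layout by the identity; this pads the result. If $J$ is enlarged and the $a_i$ are padded, then a layout for the larger interval is also a layout for $J$, and $w$ is unchanged by (B1).

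*The top dimension.* Suppose that $\dim X=n-1$ and that $\varphi,\varphi'$ agree over $\partial X$. Choose layouts $h,h'$ with the same source and target. Over $\partial X$, the map $h^{-1}h'$ is the identity on the copies of $J$ and preserves each gap.

Let $g$ be the identity on the copies of $J$. On each gap $G\times X$, let $g$ be the cone on the boundary homeomorphism that is $h^{-1}h'$ on $G\times\partial X$ and the identity on $\partial G\times X$. Then $g_*w=w$ by (B2), and $hg$ agrees with $h'$ on the boundary. By (B3), $h'_*w=h_*g_*w=h_*w$. So (1) depends only on the class of $\varphi$.

*Compatibility with the structure.* A box map $\chi\colon X'\to X$ pulls $h$ back to a layout $h'$ for $\chi^*\varphi$, with $(J'\times\chi)h'=h(\tilde J\times\chi)$. Together with (B2), this shows that (1) commutes with $\chi^*$.

If $K$ is a grid on $X$, then a layout over $X$ restricts to a layout over each cell of $K$. By (B2), $h_*$ commutes with merging along $K$. By (B1), so does the formation of $w$. Hence (1) is a morphism of box systems.

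*The operad laws.* The identity of $\mathcal E(1)$ has the identity as a layout, and so it acts by padding, which is the identity on the colimit. Given $\varphi$ and $\psi_1,\dots,\psi_k$, choose layouts $h_i$ for the $\psi_i$ with a common target $J_1\times X$, and a layout $h$ for $\varphi$ and $J_1$. Precompose $h$ with $h_i$ on the $i$-th copy of $J_1$, and with translations on the gaps. The result is a layout for $\varphi\circ(\psi_1,\dots,\psi_k)$. Associativity now follows from (B2) and (B1).

Functoriality is clear, and products are preserved by Lemma 2.2. ∎

Cheng [Che11] proves the following. Let $\mathcal T_0$ be the category of sets, and let $\mathcal T_{i+1}$ be the category of $P_i$-categories, for a planar operad $P_i$ in $\mathcal T_i$. Then $\mathcal T_n$ is the category of algebras for an $n$-globular operad. This operad is contractible provided that the underlying $i$-globular set of each $P_i(k)$ is contractible. The latter means that it is non-empty, that parallel cells below dimension $i$ are joined by a cell, and that parallel $i$-cells are equal.

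**Theorem 2.9.** *The cells of a box system of height $n$ form an algebra for a contractible $n$-globular operad, which depends only on $n$. In particular, they form a weak $n$-category in the sense of Batanin and Leinster [Lei04].*

*Proof.* We define product-preserving functors $T_i\colon\mathrm{Box}_i\to\mathcal T_i$ by induction. Let $T_0$ be the identity. Given $T_i$, put $P_i=T_i\mathcal E$, and let $T_{i+1}\mathcal D$ be obtained by applying $T_i$ to the hom-systems of $H\mathcal D$. The underlying globular set of $T_i\mathcal D$ is that of the cells of $\mathcal D$. By Lemma 2.2 and induction, it is contractible when $\mathcal D$ is. So Cheng's theorem applies. A choice of contraction gives a map from Leinster's initial operad. ∎

## 3. The underlying weak $n$-category

### 3.1. Rectification

We recall some facts from [GH15, Hau15]. Let $\mathcal V$ be a presentable cartesian closed $\infty$-category. For a set $S$, let $\Delta_S$ be the category of non-empty finite sequences in $S$. A *Segal $\mathcal V$-category* with objects $S$ is a functor $X\colon\Delta_S^{\mathrm{op}}\to\mathcal V$ such that
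$$X(x_0,\dots,x_k)\to X(x_0,x_1)\times\dots\times X(x_{k-1},x_k)$$
is an equivalence for all $k\ge0$.

Each Segal $\mathcal V$-category has a completion, in the $\infty$-category $\mathrm{Cat}(\mathcal V)$ of $\mathcal V$-enriched $\infty$-categories. Completion does not change hom-objects and is essentially surjective. Equivalences in $\mathrm{Cat}(\mathcal V)$ are the fully faithful, essentially surjective functors, and $\mathrm{Cat}(\mathcal V)$ is again presentable and cartesian closed. Iterating from spaces gives the $\infty$-category $\mathrm{Cat}_{(\infty,n)}$, which is equivalent to that of complete $n$-fold Segal spaces.

**Lemma 3.1.** *Let $U\colon\mathcal A\to\mathcal V$ preserve finite products, where $\mathcal A$ is an ordinary category. Let $P$ be a planar operad in $\mathcal A$ such that each $UP(k)$ is terminal. There is a functor $R$ from $P$-categories to $\mathrm{Cat}(\mathcal V)$, preserving finite products, with the following properties.*

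1. *The objects of $C$ give all the objects of $RC$ up to equivalence, and there are natural equivalences $UC(x,y)\simeq RC(x,y)$.*
2. *Under these equivalences, the action of $P(k)$ is homotopic to $k$-fold composition in $RC$, by a homotopy $\theta_k$.*
3. *On a composite of operations of arities $k$ and $l_1,\dots,l_k$, the homotopy $\theta_{l_1+\dots+l_k}$ agrees up to homotopy with $\theta_k$, followed by the $\theta_{l_i}$ and the associativity constraint of $RC$.*

*Proof.* Freely adjoin coproducts to $\mathcal A$, and extend $U$ so that it preserves them. It still preserves finite products, because these distribute over coproducts in $\mathcal V$. On graphs with a fixed set of objects, consider the monad
$$\mathbb PG(x,y)=\coprod_{k\ge 0}\ \coprod_{x=x_0,\dots,x_k=y}P(k)\times G(x_0,x_1)\times\dots\times G(x_{k-1},x_k),$$
and the free category monad $\mathbb F$, defined by omitting the factor $P(k)$. The projection $\mathbb P\to\mathbb F$ is a map of monads, and it becomes an equivalence under $U$.

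The bar construction $B_q=\mathbb F\mathbb P^qC$ is a simplicial object in strictly enriched categories. Apply $U$ to their nerves, and take the geometric realisation pointwise on $\Delta_S^{\mathrm{op}}$. Realisation commutes with finite products, so the result is a Segal $\mathcal V$-category. We let $RC$ be its completion.

The map of simplicial graphs $\mathbb P^{q+1}C\to B_q$ becomes an equivalence under $U$, and its source is split augmented over $C$. This proves (1). It follows that $R$ preserves finite products, since the comparison maps are essentially surjective and fully faithful.

The realisation supplies a homotopy between the two functors $UB_1\rightrightarrows UB_0\to RC$. Restricting it along $\mathbb PC\to B_1$ gives (2). It also supplies a homotopy between homotopies on $UB_2$. Restricting this along $\mathbb P\mathbb PC\to B_2$ gives (3). ∎

**Theorem 3.2.** *There are functors $U_n\colon\mathrm{Box}_n\to\mathrm{Cat}_{(\infty,n)}$ that preserve finite products and send contractible box systems to terminal objects. The functor $U_0$ is the inclusion of sets into spaces. For $n>0$, every object of $U_n\mathcal D$ is equivalent to a $0$-cell, there are natural equivalences*
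$$(U_n\mathcal D)(x,y)\simeq U_{n-1}\mathcal D_{x,y},$$
*and composition is given by (1) in the sense of Lemma 3.1.*

*Proof.* We proceed by induction. By Lemma 2.5 and the inductive hypothesis, each $U_{n-1}\mathcal E(k)$ is terminal. So we may put $U_n=RH$. If $\mathcal D$ is contractible, then $U_n\mathcal D$ has an object, and its hom-objects are terminal by Lemma 2.2. Hence it is terminal. ∎

We omit the index from now on, and we write $U\mathcal C$ for $U\mathcal C^\square$.

### 3.2. The top dimension

The $n$-cells of $\mathcal C^\square$ are defined by a colimit. We now show that this colimit neither identifies fields nor creates new ones. We refer to elements of $\mathcal C^\square(B)$ simply as fields.

**3.3 (Padded field).** Let $Q=J_1\times\dots\times J_j$ and let $Y$ be a box. By recursion on $j$, we say that a field $b$ on $Q\times Y$ is *padded along $Q$* if the following holds for each $i\le j$. There are a subdivision $J_i=J_i^-\cup J_i^0\cup J_i^+$ and a corresponding decomposition $b=b^-\bullet b^0\bullet b^+$, where each $b^\pm$ is pulled back from a field on $J_1\times\dots\times J_{i-1}$ that is padded along that box.

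If a cell has a representative on a box $Q_0$, then its representative on any box containing $Q_0$ in its interior is padded. Indeed, any given direction can be enlarged last.

**3.4 (Transparent field).** Let $w$ be a field on an $n$-ball $Z$, with a restriction to a ball $Z_0\subseteq\partial Z$. We say that $w$ is *transparent along $Z_0$* if gluing $w$ along $Z_0$ is a bijection
$$\mathcal C(X;c)\to\mathcal C(X\cup Z;c')$$
whenever it is defined. Here $c'$ is the boundary that results from the gluing.

**Lemma 3.5.** *Let $Q$ be a $j$-box.*

1. *Let $b$ be a field on an $(n-1)$-box $Q\times Y$ that is padded along $Q$, and let $L$ be a lens over $Y$. Then the pullback of $b$ to $Q\times L$ is transparent along $Q\times Y$.*
2. *Let $x$ be a padded field on $Q$, let $Z$ be an $(n-j)$-ball, and let $Z_0\subseteq\partial Z$ be a ball of codimension 1. Then $x\times Z$ is transparent along $Q\times Z_0$.*

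*Proof.* For each $j$, the first statement implies the second. Indeed, by (P2) we may take $Z$ to be a lens over a box $Z_0$, and then put $b=x\times Z_0$. We prove the first statement by induction on $j$. For $j=0$, it is (D5).

Let $j>0$, and write $Q=Q'\times J$ and $L=\{0\le t\le g\}$. Let $b=b^-\bullet b^0\bullet b^+$ be the decomposition in the direction of $J$, with $b^\pm$ pulled back from a padded field $x^\pm$ on $Q'$. Let $d$ be a multiple of the distance to $\partial J$, so large that $d>\max g$ on $J^0$. Then
$$L'=\{(s,\eta,t)\mid 0\le t\le\min(d(s),g(\eta))\}\subseteq J\times L$$
is a lens over $J\times Y$. The closure of its complement consists of two convex polytopes $Z^\pm$. They lie over $J^\pm$, and each meets $L'$ in a facet.

Let $w$ be the pullback of $b$ to $Q\times L$. By (D3), $w$ is glued from three fields lying over $J^-$, $J^0$ and $J^+$. The outer two are $x^\pm\times(J^\pm\times L)$, so by (D3) they can be cut along the facets of $Z^\pm$. We reassemble the five pieces in a different order, using (D2) and (D3), and obtain
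$$w=\bigl(w'\bullet(x^-\times Z^-)\bigr)\bullet(x^+\times Z^+),$$
where $w'$ is the pullback of $b$ to $Q'\times L'$.

The field $b$ is padded along $Q'$, so $w'$ is transparent by the first statement for $j-1$. The other two factors are transparent by the second statement for $j-1$. By (D2), gluing $w$ is the composite of these three bijections. ∎

**Proposition 3.6.** *Let $n\ge1$, and fix two parallel $(n-1)$-cells of $\mathcal C^\square$. Let $B$ be an $n$-box on which they and all their iterated boundaries have padded representatives, and let $c_B$ be the resulting field on $\partial B$. Then the space of $n$-morphisms between them in $U\mathcal C$ is the set $\mathcal C(B;c_B)$.*

*Proof.* By Theorem 3.2 and 2.3, the space is the set $\operatorname{colim}_{B'\supseteq B}\mathcal C(B';c_{B'})$. Each transition map is a composite of enlargements at one end of one interval. Such an enlargement glues on a field $x\times Z$, where $x$ is a padded representative of a boundary cell and $Z$ is a box attached along a facet. It is a bijection by Lemma 3.5. ∎

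### 3.3. Homotopy types

Let $T$ be a compactly generated weak Hausdorff space. The fields of $\pi_{\le n}(T)$ are the continuous maps from balls to $T$, taken up to homotopy relative to the boundary in dimension $n$ [MW12, Section 6.2].

**Proposition 3.7.** *There is a natural equivalence $U\pi_{\le n}(T)\simeq\tau_{\le n}T$. In particular, every homotopy $n$-type underlies a disk-like $n$-category.*

*Proof.* Write $F_nT=U\pi_{\le n}(T)$. The case $n=0$ is clear, so let $n>0$. If $T$ is contractible, then so is its box system, and $F_nT$ is terminal.

Let $P_{x,y}T$ be the colimit over $J$ of the spaces of paths $J\to T$ from $x$ to $y$. The transition maps are closed embeddings and homotopy equivalences. So $P_{x,y}T$ has the weak homotopy type of the path space, and the hom-system of $x$ and $y$ is the box system of $\pi_{\le n-1}(P_{x,y}T)$. By induction,
$$(F_nT)(x,y)\simeq\tau_{\le n-1}P_{x,y}T,$$
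naturally in $(T,x,y)$.

Every $1$-cell comes from the terminal object $F_nJ$, so it is invertible. Thus $F_nT$ is an $n$-type with set of components $\pi_0T$, and $F_n$ inverts weak equivalences. Since $F_n(*)$ is a point, the Yoneda lemma gives a natural map $T\to F_nT$, which is bijective on components.

On path spaces, it induces a map $P_{x,y}T\to\tau_{\le n-1}P_{x,y}T$ that is natural in bipointed spaces. The source is corepresented by the interval, on which the target is contractible. So this map is the truncation map, and the claim follows. ∎

## 4. Duality

### 4.1. Isotopies and ribbons

We begin with a source of equivalences between cells.

**Lemma 4.1.** *Let $\mathcal D$ be a box system of height $m\ge2$. Let $a\in\mathcal D(B)$ represent a $2$-cell from $f_0$ to $f_1$, and let $g$ be a homeomorphism of $B$ that is the identity on $\partial B$. Then $a$ and $g_*a$ are equivalent $2$-morphisms of $U\mathcal D$.*

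*Proof.* Let $\mathcal G(X)$ be the set of homeomorphisms of $B\times X$ over $X$ that are the identity on $\partial B\times X$. These glue along grids.

A family over $\partial X$, extended by the identity, gives a homeomorphism of $\partial(B\times X)$ over $X$. Its cone is again over $X$, because the projection is linear. By Lemma 1.9, $\mathcal G$ gives a contractible box system of height $m-2$.

The assignment $\gamma\mapsto\gamma_*(a\times X)$ is a morphism from $\mathcal G$ to the double hom-system of $f_0$ and $f_1$. It commutes with box maps by functoriality, commutes with merges by (B2), and is well defined in the top dimension by (B3). It sends the $0$-cells $\mathrm{id}$ and $g$ to $a$ and $g_*a$. We conclude because $U\mathcal G$ is terminal. ∎

For the rest of this part, let $\mathcal D$ be a $j$-fold hom-system of $\mathcal C^\square$, where $0\le j\le n-2$. Let $f$ be a $1$-cell of $\mathcal D$ from $x$ to $y$. Fix a representative of $f$ on $Q\times J$, whose facets normal to $J$ represent $x$ and $y$ on $Q$.

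Reflecting the last coordinate by $t\mapsto 1-t$ gives a field $\bar f$. Its facets normal to $Q$ are unchanged, by (D3). So $\bar f$ is a $1$-cell from $y$ to $x$, and $\bar{\bar f}=f$.

**4.2 (Ribbon).** Let $R$ be a $2$-ball. A *band* is an embedding $J\times K\to R$, for an interval $K$, that meets $\partial R$ exactly in $J\times\partial K$. A *ribbon* $r$ is a finite set of disjoint bands, together with a colouring of the complementary discs by $x$ and $y$. We require that the side $\{\min J\}\times K$ of each band border a disc coloured $x$, and that the other side border a disc coloured $y$.

Label each band by $f\times K$, and each complementary disc $Z$ by $x\times Z$ or $y\times Z$, according to its colour. These are fields on the products of the pieces with $Q$. The pieces are arranged as a tree, so they glue to a field $f[r]$ on $Q\times R$, which is well defined by (D2).

This construction is natural in homeomorphisms of $R$. Suppose that $R$ is a rectangle and that the bands avoid its corners. Applying the same recipe to all faces then gives an element of $\mathcal C^\square(Q\times R)$. Each of its facets normal to $Q$ is glued from pullbacks of a single cell, and so is itself such a pullback, by (D3). Hence $f[r]$ represents an element of $\mathcal D(R)$.

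**Lemma 4.3.** *Let an arc cut $R$ into two balls $R_1,R_2$. Suppose that its endpoints are off the bands of $r$, and that it meets the bands only by crossing them along finitely many sections $J\times\{k\}$. Then $f[r]=f[r\cap R_1]\bullet f[r\cap R_2]$.*

*Proof.* Consider the splitting of $R$ into all the pieces of $r\cap R_1$ and $r\cap R_2$. Gluing first within each $R_i$ gives the right-hand side.

Alternatively, the arc cuts each band of $r$ into a row of bands, and each complementary disc of $r$ into a tree of discs. By (D3), these glue to the labels of $r$, and gluing those gives the left-hand side. In both orders all intermediate pieces are balls, so the results agree by (D2). ∎

Formula (1) uses only products, reparametrisations and gluing. Consequently, horizontal and vertical composites of $2$-cells given by ribbons are given by the juxtaposed ribbons, provided that no band closes up into a loop. The same holds for the action of a family in $\mathcal E(k)(K)$ on copies of $f$ and $\bar f$.

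**Lemma 4.4.** *Let $\varphi^0,\varphi^1\in\mathcal E(1)(*)$. Suppose that a $2$-cell from $\varphi^0(f)$ to $\varphi^1(f)$ is given by a ribbon with a single band, whose ends are placed by $\varphi^0$ and $\varphi^1$. Then this $2$-cell is invertible in $U\mathcal D$. The same holds for $\bar f$.*

*Proof.* Let the ribbon lie in $B=J'\times K$. By Lemma 2.5, there is a family $\varphi\in\mathcal E(1)(K)$ joining $\varphi^0$ to $\varphi^1$. After enlarging $J'$, the $2$-cell $\varphi(f\times K)$ is given by a ribbon in $B$ with a single band and the same ends. This $2$-cell is the image of a $1$-cell under the morphism
$$\mathcal E(1)\to\mathcal D_{x,y},\qquad\psi\mapsto\psi(f).$$
Since $U\mathcal E(1)$ is terminal, it is invertible.

Now define a homeomorphism $g$ of $B$. It is the identity on $\partial B$, it matches the two parametrised bands, and it is extended over the two complementary discs by (P1). Then $g$ carries one ribbon to the other, and Lemma 4.1 applies. ∎

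### 4.2. Adjoints

An $(\infty,n)$-category *has adjoints* if, for $0\le j\le n-2$, every $1$-morphism in the homotopy $2$-category of every $j$-fold hom has a left and a right adjoint [Lur09]. We use the standard fact that a candidate unit and counit exhibit an adjunction, after one of them is modified, as soon as both triangle composites are invertible [RV22, Section 2.1].

**Theorem 4.5.** *The $1$-cell $\bar f$ is both a left and a right adjoint of $f$ in $U\mathcal D$. Consequently, $U\mathcal C$ has adjoints.*

*Proof.* Choose $m\in\mathcal E(2)(*)$, and write $u$ for the nullary operation. Choose a family $\alpha\in\mathcal E(3)(K)$ joining $m(m(-,-),-)$ to $m(-,m(-,-))$.

Let $\eta\colon u_x\Rightarrow m(f,\bar f)$ be given by one cup-shaped band, with both ends on the top side of a rectangle. The ends are placed by $m$, the second of them in reverse, and the disc inside the cup is coloured $y$. Let $\varepsilon\colon m(\bar f,f)\Rightarrow u_y$ be given in the same way by one cap-shaped band. Consider the vertical composite
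$$m(u,f)\xRightarrow{\,m(\eta,1)\,}m(m(f,\bar f),f)\xRightarrow{\,\alpha\,}m(f,m(\bar f,f))\xRightarrow{\,m(1,\varepsilon)\,}m(f,u).\tag{2}$$

By Lemma 4.3, it is given by a ribbon. This ribbon has a single band, which rises from the bottom along the right-hand copy of $f$, turns at the cap, descends along $\bar f$, turns at the cup, and rises to the top. Its ends are placed by $m(u,-)$ and $m(-,u)$. By Lemma 4.4, the composite (2) is invertible.

We compare (2) with a triangle composite in the homotopy $2$-category of $U\mathcal D$. By Lemma 3.1(2), the homotopy $\theta_2$ identifies $m$ with composition, naturally in $2$-morphisms, and $\theta_0$ identifies $u$ with the identity. Transport $\eta$ and $\varepsilon$ along these identifications. By the naturality of $\theta_3$ along $\alpha$, together with Lemma 3.1(3), the middle factor of (2) corresponds to the associator. So (2) differs from the first triangle composite only by invertible $2$-morphisms at its two ends, and that composite is invertible.

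The second triangle composite is treated in the same way, using a family joining the two bracketings in the opposite direction. Its ribbon is again a single band, with ends labelled by $\bar f$. Hence $f$ and $\bar f$ are adjoint. Exchanging $f$ and $\bar f$ gives the opposite adjunction.

Finally, by Theorem 3.2, every $j$-fold hom of $U\mathcal C$ is equivalent to some $U\mathcal D$, and every $1$-morphism in it is equivalent to a $1$-cell. ∎

We collect our results.

**Theorem 4.6.** *Let $\mathcal C$ be a disk-like $n$-category. There is an $(\infty,n)$-category $U\mathcal C$, functorial in maps that strictly preserve the structure, with the following properties.*

1. *Its $k$-morphisms are represented by fields on $k$-dimensional boxes with product sides, and they are composed by padding and gluing.*
2. *Its space of $n$-morphisms with a given boundary is the set of $n$-dimensional fields with that boundary.*
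3. *For $0<k<n$, every $k$-morphism has a left and a right adjoint, both given by reflection.*
4. *If $\mathcal C=\pi_{\le n}(T)$ for a space $T$, then $U\mathcal C$ is the $n$-type of $T$.*

*Moreover, the same cells form an algebra for a contractible globular operad.*

*Proof.* The construction and the first point are Proposition 1.7 and Theorem 3.2. The remaining points are Proposition 3.6, Theorem 4.5 and Proposition 3.7, respectively. The last statement is Theorem 2.9. ∎

*Remark 4.7.* If $\mathcal C$ is linear, so that each $\mathcal C(X;c)$ is a vector space in dimension $n$, then the theorem applies to its underlying sets. Padding is a linear isomorphism in that dimension, and formula (1) is multilinear. Hence the $n$-morphisms of $U\mathcal C$ form vector spaces, and they compose multilinearly.
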